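\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Hcs}{H_{\mathrm{cs}}}
\newcommand{\CC}{\mathcal C(\eta,A)}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Persistence without rate conditions: the optimal degree assumption and the dimension of the invariant set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider continuous maps which topologically expand and contract a disc bundle over a closed manifold. Capi\'nski and Kubica proved that such a map has an orbit through every fibre if its base map has odd degree. We replace this assumption by one that is necessary and sufficient, for all manifolds and all bundles. If the stable bundle has rank at least two, it is the non-vanishing of an integer degree, defined without any orientability. In ranks zero and one there are further base maps for which the conclusion holds, and we determine them. With no assumption on the degree, we bound the dimension of the invariant set from below. For stable rank at least two this bound is attained, except possibly when it equals one.
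\end{abstract}

\section{Introduction}

This paper concerns what is left of a normally hyperbolic invariant manifold after a perturbation which keeps only the topological expansion and contraction in the normal directions.

An invariant manifold $\Lambda$ persists under $C^1$-small perturbations when the normal rates of expansion and contraction dominate the tangential ones \cite{Fen,HPS}. Without these rate conditions one cannot expect a manifold to survive \cite{Mane}. Floer \cite{Floer} showed that a $C^0$-small perturbation still has an invariant set which carries the cohomology of $\Lambda$.

Capi\'nski and Kubica \cite{CK} gave a non-perturbative result for non-invertible maps. They consider a disc bundle $D\subset E=E^u\oplus E^s$ over $\Lambda$ and a map $f$ which can be deformed, subject to boundary conditions, to a fibrewise linear map over some $\eta:\Lambda\to\Lambda$. Their main theorem says that if $\deg_2\eta\ne0$, then every fibre of $D$ meets a full orbit contained in $D$. They remark that the Brouwer degree can be used if $\Lambda$ and $E$ are orientable. Recently Sp\'olnik and Capi\'nski \cite{SC} extended Floer's theorem to this setting, and deduced that the invariant set has dimension at least $\dim\Lambda$. They assume a nonzero Brouwer degree if $\Lambda$ and $E^u$ are orientable, and $\deg_2\eta\neq0$ otherwise.

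We determine exactly when the conclusion of \cite{CK} holds for all $f$ with a given linear model (Theorem \ref{th:main}). The answer does not depend on $E^u$, but it does depend on $E^s$. If $E^s$ has rank $s\ge2$, the condition is that $\eta$ has nonzero degree with twisted integer coefficients. If $s=0$, or if $E^s$ is a trivial line bundle, it is that every map homotopic to $\eta$ is surjective. This is strictly weaker, and can hold even when $\eta^2$ is null-homotopic. For the other line bundles the answer involves an explicit recursion in $\pi_1(\Lambda)$. These distinctions appear only for non-orientable $\Lambda$; in the orientable case necessity follows at once from Hopf's theorem.

We also describe what remains when the degree vanishes, a case not covered by the theorems on full orbits in \cite{CK,SC}. We attach to every $\eta$ an integer $m(\eta)$ and show that the invariant set and its projection have dimension at least $m(\eta)$. For $s\ge2$ and $m(\eta)\ne1$ this is the exact minimum (Theorem \ref{th:dim}). Finally, the continuation theorem for full orbits from \cite{CK} holds under the optimal assumption (Theorem \ref{th:cont}).

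Our lower bounds use the product with a Thom class and the continuity of \v Cech cohomology. This idea comes from \cite{Floer,SC}; we apply it with local coefficients and combine it with duality. The degree theory is that of Hopf \cite{Hopf,Ep,BS}. The number $m(\eta)$ is modelled on Nowak's cohomological description of shape dimension \cite{Nowak}. The maps which show sharpness are built by repeatedly replacing a composition $\beta\alpha$ by $\alpha\beta$, as in Williams's strong shift equivalence \cite{Wil}. The difficulty is to do this inside a bundle of low rank.

Section \ref{s:prelim} fixes notation and recalls the degree. The results are stated in section \ref{s:main} and illustrated in section \ref{s:ex}. Sections \ref{s:transport} and \ref{s:towers} develop the tools for the lower bounds and for the constructions. The proofs occupy sections \ref{s:pmain}--\ref{s:plemma}. An appendix derives the facts about the degree in the form that we need.

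\section{Preliminaries}\label{s:prelim}

\subsection{Notations}

Throughout, $\Lambda$ is a closed connected smooth manifold of dimension $c\geq1$, and $E^u,E^s$ are smooth Euclidean vector bundles over $\Lambda$ of ranks $u,s\ge0$. We write points of $E=E^u\oplus E^s$ as $(\theta;x,y)$ and denote bundle projections by $\pi$. Put
\[
D=\{\|x\|\le1,\ \|y\|\le1\},\qquad D^-=D\cap\{\|x\|=1\},\qquad D^+=D\cap\{\|y\|=1\},
\]
and $D_\theta=D\cap\pi^{-1}(\theta)$. All maps are continuous. For $f:D\to E$, the compact set $\Inv f$ consists of the points $v_0$ of all sequences $(v_i)_{i\in\Z}$ in $D$ with $f(v_i)=v_{i+1}$. Dimension means covering dimension.

Let $G=\pi_1(\Lambda)$, and let $w,\sigma:G\to\{\pm1\}$ be the orientation characters of $\Lambda$ and $E^s$. For $\eta:\Lambda\to\Lambda$ we write $\phi:G\to G$ for the induced homomorphism, and $K=\ker\phi$. A different choice of base path conjugates $\phi$ and affects none of our statements.

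\subsection{Local coefficients}

We use sheaf (\v Cech) cohomology with local coefficients \cite{Bredon}, and write $\Hcs^*$ for compact supports. Local systems on $\Lambda$ are left $G$-modules. We often omit pull-backs of coefficients from the notation. A map $g:X\to Y$ is \emph{zero}, \emph{onto} or \emph{an isomorphism on $H^q$} if $g^*:H^q(Y;L)\to H^q(X;g^*L)$ has this property for every local system $L$ on $Y$.

A \emph{$q$-complex} is a finite connected CW complex of dimension at most $q$. We need the following standard case of obstruction theory \cite[Chapter VI]{Wh}.

\begin{lemma}\label{l:obs}
Let $(X,X')$ be a $(q-1)$-connected pair of connected CW complexes, $q\ge3$. Let $\Pi=H_q(\widetilde X,\widetilde X')$, where tildes denote universal covers. Let $o\in H^q(X;\Pi)$ be the image of the identity in $H^q(X,X';\Pi)=\operatorname{Hom}_{\pi_1X}(\Pi,\Pi)$. If $g$ maps a $q$-complex to $X$ and $g^*o=0$, then $g$ is homotopic to a map into $X'$.
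\end{lemma}

\subsection{Degree}

Let $\Z_w$ denote $\Z$ with $G$ acting through $w$. If $w\circ\phi=w$, then $\eta$ acts on $H^c(\Lambda;\Z_w)=\Z$ as multiplication by an integer $\deg\eta$, defined up to sign. If $w\circ\phi\ne w$, we put $\deg\eta=0$. For orientable $\Lambda$ this is the Brouwer degree.

\begin{definition}
Let $\bar\Lambda\to\Lambda$ be the covering with group $\phi(G)$, and let $\bar\eta:\Lambda\to\bar\Lambda$ be the lift of $\eta$. We call $\eta$ \emph{exceptional} if $w|_K\neq1$, the covering is finite, and $\deg_2\bar\eta\ne0$.
\end{definition}

An exceptional map has $\deg\eta=0$, and can exist only if $\Lambda$ is non-orientable.

Poincar\'e duality identifies $H^c(\Lambda;L)$, naturally in $L$, with the quotient of $L$ by the relations $\gamma l=w(\gamma)l$, $\gamma\in G$. Write $[l]$ for the class of $l\in L$. For a subgroup $P\subset G$ put
\[
\tau_P=[P]\in H^c(\Lambda;\Z[G/P]),\qquad \tau=\tau_{\{1\}}\in H^c(\Lambda;\Z G).
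\]
The class $\tau_P$ generates its group, which is $\Z$ if $w|_P=1$ and $\Z_2$ otherwise. Choose $\rho\in\Z G$ with $\eta^*\tau=[\rho]$. Applying the homomorphism $\Z G\to L$ which sends $1$ to $l$, we get
\begin{equation}\label{e:rho}
\eta^*[l]=[\rho l]\in H^c(\Lambda;\eta^*L).
\end{equation}
In particular, $\eta$ is zero on $H^c$ if and only if $\eta^*\tau=0$. The next lemma restates classical results; see the appendix.

\begin{lemma}\label{l:hopf}
We have $\eta^*\tau\ne0$ if and only if $\deg\eta\ne0$ or $\eta$ is exceptional. In the exceptional case we can take $\rho=\sum_{\xi\in\Xi}\xi$, where $\Xi$ is a set of representatives of $\phi(G)\backslash G$. If $\eta^*\tau=0$, then $\eta$ is homotopic to a non-surjective map.
\end{lemma}

\section{Main results}\label{s:main}

Fix a map $\eta:\Lambda\to\Lambda$ and a continuous family of linear maps $A_\theta:E^u_\theta\to E^u_{\eta(\theta)}$ with $\|A_\theta x\|>\|x\|$ for $x\ne0$. The following is the covering relation of \cite{CK} with the degree assumption left out.

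\begin{definition}
The class $\CC$ consists of the maps $f:D\to E$ for which there is a homotopy $h_t:D\to E$ with $h_0=f$, $h_1(\theta;x,y)=(\eta(\theta);A_\theta x,0)$ and
\begin{equation}\label{e:bc}
h_t(D^-)\cap D=\emptyset,\qquad h_t(D)\cap D^+=\emptyset\qquad\text{for all }t\in[0,1].
\end{equation}
\end{definition}

\subsection{Orbits through every fibre}

We need one more notion, which matters only for exceptional $\eta$ and a non-orientable line bundle $E^s$.

\begin{definition}
Call $\gamma\in G$ \emph{reversing} if $w(\gamma)=\sigma(\gamma)=-1$. Let $\mathcal R_0=\emptyset$. Let $\mathcal R_{n+1}$ be the set of reversing $\gamma$ such that $\phi^{-1}(\langle\delta\rangle)$ meets $\mathcal R_n$ for every conjugate $\delta$ of $\gamma$ which has an odd power in $\phi(G)$. The elements of $\bigcup_n\mathcal R_n$ are called \emph{removable}.
\end{definition}

The idea is that a loop in $D$ representing an element of $\mathcal R_n$ can be avoided by the $n$-th image of $D$.

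\begin{theorem}\label{th:main}
The following are equivalent.
\begin{enumerate}
\item For every $f\in\CC$ and every $\theta\in\Lambda$, some full orbit of $f$ in $D$ meets $D_\theta$.
\item For every $f\in\CC$ we have $\pi^*\tau\ne0$ in $H^c(\Inv f;\Z G)$.
\item One of the following holds:
\begin{itemize}
\item[(a)] $\deg\eta\ne0$;
\item[(b)] $s=0$ and $\eta$ is exceptional;
\item[(c)] $s=1$, $\eta$ is exceptional, and $K$ contains no removable element.
\end{itemize}
\end{enumerate}
\end{theorem}

We prove this in section \ref{s:pmain}.

\begin{remark}\label{r:onto}
Since $H^c(\Lambda\setminus\{\theta\};L)=0$ for all $L$, condition (ii) implies that every map $\Inv f\to\Lambda$ homotopic to $\pi$ is surjective. It also gives $\dim\Inv f\ge c$.
\end{remark}

\begin{remark}
If $E^s$ is orientable, there are no removable elements. So, by Lemma \ref{l:hopf}, if $s=0$ or $E^s$ is a trivial line bundle, then (iii) says exactly that every map homotopic to $\eta$ is surjective.
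\end{remark}

\subsection{Dimension and continuation of the invariant set}

\begin{definition}
A class $a\in H^q(\Lambda;L)$ is \emph{persistent} if $(\eta^k)^*a\ne0$ for all $k\geq0$. Let $m(\eta)\in\{0,\dots,c\}$ be the largest $q$ for which there is a persistent class with coefficients in some local system $L$.
\end{definition}

\begin{theorem}\label{th:dim}
Let $\eta$ be arbitrary and $m=m(\eta)$.
\begin{enumerate}
\item For every $f\in\CC$ and every persistent class $a$, the class $\pi^*a$ is nonzero on $\Inv f$. Hence $\dim\Inv f\ge m$ and $\dim\pi(\Inv f)\ge m$.
\item Let $s\ge2$. If $m\ne1$ or $c\le2$, then there is $f\in\CC$ with
\[
\dim\Inv f=\dim\pi(\Inv f)=m .
\]
For $m=0$ we can make $\Inv f$ a single point. If $m=1$ and $c\ge3$, there is $f\in\CC$ for which both dimensions are at most $2$.
\end{enumerate}
\end{theorem}

We prove this in section \ref{s:pdim}. In the last case we do not decide whether the value $1$ is always attained. The same exception occurs in the cohomological description of shape dimension \cite{Nowak,SS}. It does not affect Theorem \ref{th:main}.

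\begin{theorem}\label{th:cont}
Assume condition (iii) of Theorem \ref{th:main}. Let $f_\lambda:D\to E$, $\lambda\in[0,1]$, be a continuous family with $f_0\in\CC$, $f_\lambda(D^-)\cap D=\emptyset$ and $f_\lambda(D)\cap D^+=\emptyset$. Then for each $\theta\in\Lambda$ the compact set
\[
J=\{(\lambda,v)\in[0,1]\times D_\theta: v\in\Inv f_\lambda\}
\]
has a connected component which meets both $\{\lambda=0\}$ and $\{\lambda=1\}$.
\end{theorem}

We prove this in section \ref{s:pcont}. Theorems \ref{th:main} and \ref{th:dim} are linked by the following lemma, proved in section \ref{s:plemma}.

\begin{lemma}\label{l:iter}
We have $m(\eta)=c$ if and only if $\deg\eta\ne0$. More precisely, if $\deg\eta=0$, then $\eta^{d+1}$ is zero on $H^c$, where $d=\dim H_1(\Lambda;\Z_2)$.
\end{lemma}

If $\deg_2\eta\neq0$, the generator of $H^c(\Lambda;\Z_2)$ is persistent. So the degree assumptions of \cite{CK,SC} are special cases of (a).

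\section{Examples of application}\label{s:ex}

In the examples $E^u$ is trivial, of any rank, and $A_\theta x=4x$.

\subsection{The Klein bottle and tori}

Let $\Lambda$ be the quotient of $\R^2$ by $(t_1,t_2)\sim(t_1,t_2+1)\sim(t_1+1,-t_2)$, and let $\eta(t_1,t_2)=(t_1,2t_2)$. Here $\Lambda$ is non-orientable and $\deg_2\eta=0$, so the degree assumptions of \cite{CK,SC} fail. But $\deg\eta=\pm2$. Hence, for any $E^s$, every $f\in\CC$ has an orbit through every fibre.

Next let $\eta$ be the map of $\R^c/\Z^c$ given by an integer matrix $B$, and let $q=\operatorname{rank}B^c$. The map $\eta^c$ factors through a $q$-torus, and $\eta^*$ is not nilpotent on $H^q(\Lambda;\R)$. So $m(\eta)=q$, and every $f\in\CC$ has $\dim\Inv f\ge q$, even if $\det B=0$.

\subsection{The projective plane}

Let $\kappa:\RP^2\to S^2$ collapse a projective line, let $p:S^2\to\RP^2$ be the covering, and put $\eta_0=p\kappa$. This map is exceptional. Since $\kappa p$ has degree zero, $\eta_0^2$ is null-homotopic. Nevertheless, if $s=0$ or $E^s$ is a trivial line bundle, then $\Inv f$ always meets every fibre and has dimension at least two. For every other $E^s$ it can be a single point (Lemmas \ref{l:tower} and \ref{l:surf}).

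\subsection{A product of projective planes}

Let $\eta(\theta_1,\theta_2)=(\theta_2,\eta_0(\theta_1))$ on $\RP^2\times\RP^2$. This map is exceptional too. If $e_1,e_2$ generate the two factors of $G$, then $K=\phi(G)=\langle e_1\rangle$, and $w=-1$ exactly at $e_1$ and $e_2$. The element $e_2$ is removable if and only if $\sigma(e_2)=-1$. The element $e_1$ is removable if and only if $\sigma(e_1)=-1$ and $e_2$ is removable. Thus condition (i) of Theorem \ref{th:main} holds for three of the four line bundles $E^s$, and fails for the fourth.

\section{Transport of cohomology classes}\label{s:transport}

The set $M=D\setminus D^-$ is a manifold of dimension $c+u+s$ with boundary $D^+\setminus D^-$. Let $\mathcal O$ be the orientation system of $E^u$, and let $U\in H^u(D,D^-;\mathcal O)=\Hcs^u(M;\mathcal O)$ be the Thom class ($U=1$ if $u=0$).

We say that $a\in H^q(\Lambda;L)$ \emph{dies on} a compact set $C\subset D$ if $\pi^*a\smile U$ restricts to zero in
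\[
H^{q+u}(C,C\cap D^-;L\otimes\mathcal O)=\Hcs^{q+u}(C\cap M;L\otimes\mathcal O).
\]
This property passes to the images of $a$ under coefficient homomorphisms. By the Thom isomorphism, only the zero class dies on $D$. Fix $f\in\CC$.

\begin{lemma}\label{l:transport}
If $a$ dies on $f(C)\cap D$, then $\eta^*a$ dies on $C$.
\end{lemma}

\begin{proof}
By \eqref{e:bc}, the set $V=f^{-1}(M)=f^{-1}(\operatorname{int}D)$ is an open subset of $M$. The map $f:V\to M$ is proper, because $D$ is compact. Let $f^\#:\Hcs^*(M)\to\Hcs^*(V)\to\Hcs^*(M)$ be $f^*$ followed by extension by zero, the coefficients being pulled back from $\Lambda$ by $\pi f$. Under restriction $f^\#$ is compatible with the analogous composition
\[
\Hcs^*(f(C)\cap M)\to\Hcs^*(C\cap V)\to\Hcs^*(C\cap M).
\]
Hence $f^\#(\pi^*a\smile U)$ restricts to zero on $C\cap M$.

The same construction applies to the homotopy $h$ on $[0,1]\times M$. Restricting to the two ends shows that $f^\#=h_1^\#$, once the coefficients are identified along $h$. The class $h_1^\#U$ restricts to a generator on each fibre, and equals $U$ when $\eta^*\mathcal O$ is identified with $\mathcal O$ by $A$. Therefore $f^\#(\pi^*a\smile U)=\pi^*\eta^*a\smile U$.
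\end{proof}

Define a decreasing sequence of compact sets by $W_0=D$ and $W_{k+1}=f(W_k)\cap D$.

\begin{lemma}\label{l:inv}
If $\pi^*a$ vanishes on $\Inv f$, then $a$ dies on some $W_k$.
\end{lemma}

\begin{proof}
Let $W=\bigcap_kW_k$ and $W^-=W\cap D^-$. By compactness, each point of $W$ has a preimage in $W$. So $\Inv f$ is the set of points of $W$ whose forward orbit stays in $D$. By continuity of cohomology, $\pi^*a$ vanishes on a compact neighbourhood $B$ of $\Inv f$ in $W$. Put $C=W\setminus\operatorname{int}_WB$.

Every point of the compact set $C$ eventually leaves $D$. Hence finitely many applications of $C\mapsto f(C)\cap D$ give the empty set. Lemma \ref{l:transport}, applied to $1\in H^0(\Lambda;\Z)$, shows that $U$ vanishes on $(C,C\cap D^-)$. So on $W$ the class $U$ comes from $H^u(W,C\cup W^-)$, and $\pi^*a$ comes from $H^q(W,B)$. Since $B\cup C=W$, their product is zero. Thus $a$ dies on $W$, and by continuity it dies on some $W_k$.
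\end{proof}

For $s\le1$ we can read off from the complement of $C$ which top classes die on it. The next lemma does not involve $f$.

\begin{lemma}\label{l:dual}
Let $C\subset D$ be compact.
\begin{enumerate}
\item If $s=0$ and $C\ne D$, then $\tau$ dies on $C$.
\item Let $s=1$ and let $P\subset G$ be a subgroup with $w|_P\ne1$. If $M\setminus C$ contains a loop which is freely homotopic in $D$ to a reversing element of $P$, then $\tau_P$ dies on $C$. The converse holds provided that $\tau$ does not die on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any subgroup $P$, let $M_P\to M$ be the covering with group $P$, and let $V_P$ be the preimage of $V=M\setminus C$. The orientation system of $M$ is $\Z_{w\sigma}\otimes\mathcal O$. So Poincar\'e--Lefschetz duality gives
\[
\Hcs^{c+u}(V;\Z[G/P]\otimes\mathcal O)\cong H_s(V_P,\partial V_P;\Z_{w\sigma}),
\]
and likewise for $M$. By the exact sequence $\Hcs^*(V)\to\Hcs^*(M)\to\Hcs^*(C\cap M)$, the generator $\tau_P$ dies on $C$ if and only if
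\begin{equation}\label{e:onto}
H_s(V_P,\partial V_P;\Z_{w\sigma})\to H_s(M_P,\partial M_P;\Z_{w\sigma})
\end{equation}
is onto. For $s=0$ this holds as soon as $V\neq\emptyset$, which proves (i).

In case (ii) the target of \eqref{e:onto} is $\Z_2$. It is detected by the mod $2$ intersection number with the hypersurface $\{y=0\}$, since a stable fibre crosses it once. A loop $\gamma$ defines a cycle if $w\sigma(\gamma)=1$, and its intersection number is odd if and only if $\sigma(\gamma)=-1$. This gives the first assertion.

Conversely, suppose that \eqref{e:onto} is onto, and take a relative cycle in $V_P$ with odd intersection number. Pair off the cancelling endpoints of its singular simplices. This splits it into loops on which $w\sigma=1$ and paths with both ends on the boundary. One of these pieces has odd intersection number. If it is a path, its lift to the universal cover joins the two boundary components $\{y=\pm1\}$. Then \eqref{e:onto} is onto for the trivial group, so $\tau$ dies on $C$. If it is a loop, its projection to $V$ is the required loop.
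\end{proof}

\section{Construction of maps with small invariant sets}\label{s:towers}

Let $N$ be the closed unit disc bundle of $E^s$. Polyhedra in $N$ are taken with respect to a smooth triangulation.

\begin{definition}
A \emph{tower} is a sequence of compact polyhedra $N=X_0\supset\dots\supset X_k$ together with a map $g:N\to N$ such that $\pi g\simeq\eta\pi$ and $g(X_i)\subset X_{i+1}$ for $i<k$. We call $X=X_k$ its \emph{top}, and write $g_X:X\to X$ for the restriction of $g$.
\end{definition}

The \emph{trivial tower} has $k=0$ and $g(\theta;y)=(\eta(\theta);0)$.

\begin{lemma}\label{l:tower}
Consider a tower with top $X$.
\begin{enumerate}
\item Every homotopy of $g_X$ within $X$ extends to a homotopy of $g$ through towers with the same sets $X_i$. So if $g_X$ is homotopic in $X$ to a map into a subpolyhedron $X'$, we can append $X'$ to the tower.
\item There is $f\in\CC$ with $\Inv f\subset\{(\theta;0,y/2):(\theta;y)\in X\}$.
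\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use the homotopy extension property to extend the homotopy successively to the maps $X_{k-1}\to X_k$, $X_{k-2}\to X_{k-1}$, \dots, $X_0\to X_1$.

(ii) Let $\operatorname{ret}:E^s\to N$ be the radial retraction, and put $g_0(z)=\frac12g(\operatorname{ret}(2z))$ for $z\in N$. Then $g_0^{k+1}(N)\subset\frac12X$. Choose a homotopy $g_t:N\to\frac12N$ ending at $g_1(\theta;y)=(\eta(\theta);0)$. By homotopy invariance of Euclidean bundles, there is a continuous family of isometries $Q_{t,z}:E^u_{\eta(\pi z)}\to E^u_{\pi g_t(z)}$ with $Q_{1,z}=\mathrm{id}$. For $z=(\theta;y)$ and $g_t(z)=(\theta';y')$ put
\[
h_t(\theta;x,y)=(\theta';Q_{t,z}A_\theta x,y').
\]
This homotopy satisfies \eqref{e:bc}, so $f=h_0\in\CC$. On $\Inv f$ we have $x=0$, because $\|x\|$ is uniformly expanded, and $(\theta;y)\in g_0^{k+1}(N)$.
\end{proof}

We shall use general position in the following form \cite[Chapter 5]{RS}. A map from a compact polyhedron $T$ of dimension $q$ to a PL manifold of dimension $n\geq q$ is homotopic to a PL map $b$ for which the closure $\Sigma$ of $\{t:b^{-1}(b(t))\ne\{t\}\}$ is a subpolyhedron of dimension at most $2q-n$. The map $b:(T,\Sigma)\to(b(T),b(\Sigma))$ is a relative homeomorphism. If $n\geq q+2$, then $\Sigma$ and $b(\Sigma)$ have dimension at most $q-2$, and the exact sequences of the two pairs show that
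\begin{equation}\label{e:gp}
b:T\to b(T)\text{ is an isomorphism on }H^q .
\end{equation}

\begin{lemma}\label{l:surf}
Let $c=2$ and let $\eta$ be exceptional. If $s\ge2$, or if $E^s$ is a non-orientable line bundle, then there is a tower whose top is a point.
\end{lemma}

\begin{proof}
The map $\bar\eta$ induces a surjection on $H_1(\cdot\,;\Z_2)$. It kills the nonzero class of an element $\gamma\in K$ with $w(\gamma)=-1$. Thus $\chi(\bar\Lambda)>\chi(\Lambda)$. As $\bar\Lambda$ covers $\Lambda$, this forces $\Lambda=\RP^2$ and $\bar\Lambda=S^2$.

Choose $b:S^2\to N$ with $\pi b$ homotopic to the covering, such that $b:S^2\to S=b(S^2)$ is an isomorphism on $H^2$. For $s\ge2$ use \eqref{e:gp}. For $s=1$ take the homeomorphism onto $\partial N$. Let $\alpha=\bar\eta\pi:N\to S^2$. The map $\alpha b$ has degree zero, since $H_2(N;\Z)=0$. So $\alpha|_S$ induces zero on $H^2(S^2;\Z)$, and it is null-homotopic by the Hopf classification theorem. Deform $\alpha$ to be constant on $S$, and take $g=b\alpha$ and $N\supset S\supset g(S)$.
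\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{s:pmain}

The implication (ii)$\Rightarrow$(i) is in Remark \ref{r:onto}. For the other two we need a formula.

Let $\eta$ be exceptional and let $P\subset G$ be a subgroup. The module $\eta^*\Z[G/P]$ is a finite direct sum, indexed by the double cosets $\phi(G)\xi P$. The summand generated by $\xi P$ is $\Z[G/P_\xi]$, where $P_\xi=\phi^{-1}(\xi P\xi^{-1})$. Since $P_\xi\supset K$, the top cohomology of this summand is $\Z_2$. By \eqref{e:rho} and Lemma \ref{l:hopf}, the component of $\eta^*\tau_P$ in it is
\begin{equation}\label{e:comp}
n_\xi\,\tau_{P_\xi},\qquad n_\xi=[\xi P\xi^{-1}:\xi P\xi^{-1}\cap\phi(G)],
\end{equation}
because $n_\xi$ is the number of elements of $\Xi$ in the double coset. For $P=\{1\}$ every component equals $\tau_K$. For $P=\langle\gamma\rangle$ and $\delta=\xi\gamma\xi^{-1}$, the component equals $\tau_{\phi^{-1}(\langle\delta\rangle)}$ if $\delta$ has an odd power in $\phi(G)$, and is zero otherwise.

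\begin{proof}[Proof of (iii)$\Rightarrow$(ii)]
By Lemma \ref{l:inv}, it suffices to show that $\tau$ dies on no $W_k$.

In case (a) we have $\deg\eta^k=\pm(\deg\eta)^k\ne0$, so $(\eta^k)^*\tau\ne0$. This class does not die on $W_0=D$, and Lemma \ref{l:transport} shows that $\tau$ does not die on $W_k$.

In case (b) we have $\eta^*\tau\ne0$, so $\tau$ does not die on $W_1$. By Lemma \ref{l:dual}(i), $W_1=D$. Hence $W_k=D$ for all $k$.

In case (c), suppose that $\tau$ dies on $W_k$, with $k\ge1$ minimal. We claim that for $n<k$ and every subgroup $P\supset K$,
\begin{equation}\label{e:claim}
\text{if $\tau_P$ dies on $W_n$, then }P\cap\mathcal R_n\ne\emptyset .
\end{equation}
For $n=0$ this is vacuous, since $\tau_P\ne0$. Let $n\ge1$ and let $\tau_P$ die on $W_n$. By Lemma \ref{l:dual}(ii), $M\setminus W_n$ contains a loop representing a reversing $\gamma\in P$. By the same lemma, $\tau_{\langle\gamma\rangle}$ dies on $W_n$. Lemma \ref{l:transport} and \eqref{e:comp} now show that $\tau_{\phi^{-1}(\langle\delta\rangle)}$ dies on $W_{n-1}$ for every conjugate $\delta$ of $\gamma$ with an odd power in $\phi(G)$. By induction each such $\phi^{-1}(\langle\delta\rangle)$ meets $\mathcal R_{n-1}$. So $\gamma\in\mathcal R_n$, which proves \eqref{e:claim}.

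Since $\tau$ dies on $W_k$, the component $\tau_K$ of $\eta^*\tau$ dies on $W_{k-1}$. By \eqref{e:claim}, $K$ contains a removable element, contrary to (c).
\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(iii)]
Assume that (iii) fails, so in particular $\deg\eta=0$. We find $f\in\CC$ whose invariant set misses a fibre.

If $\eta$ is not exceptional, it is homotopic to a non-surjective map, and Lemma \ref{l:tower} applied to the trivial tower gives $f$. If $s\ge2$, then $m(\eta)<c$ by Lemma \ref{l:iter}, and Theorem \ref{th:dim}(ii) gives $f$ with $\dim\pi(\Inv f)<c$. (The proofs of these two results do not use Theorem \ref{th:main}.)

There remains the case where $s=1$, $\eta$ is exceptional and $K$ meets some $\mathcal R_n$. Then $E^s$ is non-orientable and $c\ge2$. By Lemmas \ref{l:tower} and \ref{l:surf} we may assume that $c\ge3$.

Let $\Gamma_n$ consist of one element of $K\cap\mathcal R_n$. Given a finite $\Gamma_{i+1}\subset\mathcal R_{i+1}$, choose a finite $\Gamma_i\subset\mathcal R_i$ which meets $P_\xi$ whenever $P=\langle\gamma\rangle$, $\gamma\in\Gamma_{i+1}$, $\xi\in\Xi$ and $n_\xi$ is odd. This is possible by the definition of $\mathcal R_{i+1}$, and it ends with $\Gamma_0=\emptyset$.

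Represent the elements of $\Gamma_1\sqcup\dots\sqcup\Gamma_n$ by disjoint smooth circles in the interior of $N$ which avoid a fibre $N_\theta$. Their normal bundles are trivial, because $w\sigma=1$ on reversing elements. Take open tubular neighbourhoods of the circles and of $N_\theta$ with disjoint closures. For $0\le i\le n$ let $X_i$ be $N$ minus the tubes belonging to $\Gamma_1,\dots,\Gamma_i$. Let $X_{n+1}$ be $X_n$ minus the tube around $N_\theta$. By Lemma \ref{l:tower}(ii), it suffices to make $X_0\supset\dots\supset X_{n+1}$ into a tower.

Suppose that $X_0\supset\dots\supset X_i$ is a tower, with $i\le n$. The circles and the fibre have codimension $c\ge3$. So $\pi_1X_i=G$, and $(X_i,X_{i+1})$ is $(c-1)$-connected. By excision, the module $\Pi$ of Lemma \ref{l:obs} is $\bigoplus_P\Z[G/P]$. Here $P$ runs over the groups $\langle\gamma\rangle$, $\gamma\in\Gamma_{i+1}$, if $i<n$, and $P=\{1\}$ if $i=n$. Again by excision, $o$ is the restriction of a class on $N$. Its components are therefore multiples of the classes $\pi^*\tau_P$.

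By \eqref{e:comp}, the components of $g_{X_i}^*o$ are multiples of the restrictions to $X_i$ of the classes $\pi^*\tau_{P_\xi}$ with $\xi\in\Xi$ and $n_\xi$ odd. Each of these groups $P_\xi$ contains an element of $\Gamma_i$, whose circle lies outside $X_i$. Lemma \ref{l:dual}(ii), used with $u=0$, shows that $g_{X_i}^*o=0$. Finally, $X_i$ is a compact connected $(c+1)$-manifold with non-empty boundary, so it is homotopy equivalent to a $c$-complex. By Lemmas \ref{l:obs} and \ref{l:tower}(i) we can append $X_{i+1}$.
\end{proof}

\section{Proof of Theorem \ref{th:dim}}\label{s:pdim}

\begin{proof}[Proof of (i)]
If $\pi^*a$ vanishes on $\Inv f$, then by Lemmas \ref{l:inv} and \ref{l:transport} some $(\eta^k)^*a$ dies on $D$, and so is zero. Hence a persistent class is nonzero on $\Inv f$, and therefore also on $\pi(\Inv f)$. The sheaf cohomology of a compact metric space vanishes above its dimension, which gives the two bounds.
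\end{proof}

From now on $s\ge2$ and $n=c+s$. A \emph{$q$-tower} is a tower whose top is a PL $n$-manifold homotopy equivalent to a $q$-complex. The trivial tower is a $c$-tower. We shall lower $q$ one step at a time, using two lemmas.

\begin{lemma}\label{l:step}
Let the top $X$ of a tower be a connected PL $n$-manifold. Suppose that $g_X\simeq\beta\alpha$, where $\alpha:X\to T$, $\beta:T\to X$, and $T$ is a $q$-complex with $q\le c$. Then we can append a set $X'$ to obtain a $q$-tower with $g|_X=b\alpha$, where $b:T\to X'$ is homotopic to $\beta$ in $X$. We can arrange either one of the following:
\begin{enumerate}
\item if $q\ge3$, that $\pi_1X'\to\pi_1X$ is bijective and $b$ is an isomorphism on $H^q$;
\item if $2q<n$, that $b$ is a homotopy equivalence, under which $g_{X'}$ corresponds to $\alpha\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to homotopy equivalence, $T$ is a polyhedron of dimension at most $q$. Deform $\beta$ to a map $b$ in general position. Let $X'$ be a regular neighbourhood in $X$ of $S=b(T)$, and apply Lemma \ref{l:tower}(i). If $2q<n$, then $b$ is an embedding, which gives (ii).

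For (i), take instead for $S$ the union of $b(T)$ and the $2$-skeleton of a triangulation of $X$ in which $b(T)$ is a subcomplex. Then $\pi_1S=\pi_1X$. Adding cells of dimension less than $q$ does not change $H^q$, so (i) follows from \eqref{e:gp}.
\end{proof}

\begin{lemma}\label{l:kill}
Let $Y$ be homotopy equivalent to a $q$-complex, $q\ge3$, and let $R=\Z\pi_1Y$. Let $g:Y\to Y$ and $z_1,\dots,z_l\in H^q(Y;R)$ satisfy $g^*z_i=0$. Then $g\simeq\beta\alpha$, where $\alpha:Y\to T$, $\beta:T\to Y$, $T$ is a $q$-complex, $\beta$ is onto on $H^q$, and $\beta^*z_i=0$ for all $i$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is a $q$-complex. Choose lifts of its $q$-cells $e$ to the universal cover, and represent $z_i$ by a cochain $e\mapsto z_i(e)\in R$. Wedge onto the $(q-1)$-skeleton of $Y$ closed $q$-balls $B_1,\dots,B_l$, where $B_i$ consists of a sphere $S_i$ through the base point and an open cell $e_i$. Attach each old $q$-cell $e$ by its old attaching map plus $\sum_iz_i(e)[S_i]$, the sum being taken in $\pi_{q-1}$. Call the result $Y'$. Collapsing the balls gives a homotopy equivalence $Y'\simeq Y$.

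In $Y'$ the coboundary of the cochain dual to $S_i$ is $e_i^*+z_i$. Hence $z_i=-[e_i^*]$ in cohomology. Let $T=Y'\setminus\bigcup_ie_i$ and let $\beta$ be the composition $T\subset Y'\simeq Y$. Then $\beta^*z_i=0$, and $\beta$ is onto on $H^q$ because $(Y',T)$ has no cells of dimension $q+1$. For the pair $(Y',T)$ we have $\Pi=R^l$ and $o=([e_i^*])_i$. By Lemma \ref{l:obs}, the map $g$, regarded as a map into $Y'$, can be deformed into $T$.
\end{proof}

\begin{proof}[Proof of (ii)]
\emph{Step 1: nilpotence.} If $q>m$, then some $\eta^r$ is zero on $H^q$. Otherwise we could choose $a_r\in H^q(\Lambda;L_r)$ with $(\eta^r)^*a_r\ne0$ for each $r$, and the class $(a_r)_r\in H^q(\Lambda;\prod_rL_r)$ would be persistent. For any tower with top $X=X_k$, the map $g_X^{k+r}$ is the composition
\begin{equation}\label{e:factor}
X\subset N\xrightarrow{\ g^r\ }N\xrightarrow{\ g^k\ }X .
\end{equation}
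So some iterate of $g_X$ is zero on $H^q$ as well.

\emph{Step 2: if $q>\max(m,2)$ and $q\le c$, every $q$-tower extends to a $(q-1)$-tower.} Let $X$ be the top, and let $g_X^r$ be zero on $H^q$. We use induction on $r$. If $r=1$, apply Lemma \ref{l:obs} to a $q$-complex equivalent to $X$ and its $(q-1)$-skeleton. It shows that $g_X$ factors up to homotopy through a $(q-1)$-complex, and Lemma \ref{l:step} finishes the step.

Let $r\ge2$. Apply Lemma \ref{l:step}(i) $r-1$ times, each time with a homotopy equivalence as $\alpha$. We get a $q$-tower with top $Y$, such that the inclusion $\iota:Y\to X$ is bijective on $\pi_1$ and $p=g^{r-1}:X\to Y$ is an isomorphism on $H^q$. Let $R=\Z\pi_1X$. Let $a_1,\dots,a_l\in H^q(X;R)$ be dual to the $q$-cells of a $q$-complex equivalent to $X$. Every class in every $H^q(X;L)$ is a sum of images of the $a_i$ under homomorphisms $R\to L$. Put $z_i=\iota^*a_i$. Since $\iota g_Yp=g_X^r$, we have $p^*g_Y^*z_i=0$, and hence $g_Y^*z_i=0$.

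Now factor $g_Y$ by Lemma \ref{l:kill} and apply Lemma \ref{l:step}(i) once more. Let $Z$ be the new top and $j:Z\to Y$ the inclusion. From $b^*j^*=\beta^*$ we see that $j$ is onto on $H^q$ and that $j^*z_i=0$. The latter means that $\iota j$ is zero on $H^q$. The identity $j\,g_Z^{r-1}=p\,\iota j$ then gives
\[
(g_Z^{r-1})^*j^*=(\iota j)^*p^*=0\quad\text{on }H^q .
\]
Every local system on $Z$ comes from $Y$, and $j^*$ is onto. Hence $g_Z^{r-1}$ is zero on $H^q$, and the induction hypothesis applies.

\emph{Step 3: low dimensions.} If $c\ge3$, Step 2 gives a $\max(m,2)$-tower. If $c\le2$ and $m=c$, we keep the trivial tower. If $c\le2$ and $m<c$, then $\deg\eta=0$. In the exceptional case Lemmas \ref{l:surf} and \ref{l:tower} give $f$ with $\Inv f$ contained in a point. Then $m=0$ by (i), and we are done. Otherwise $\eta$ is homotopic to a non-surjective map, so it factors up to homotopy through a graph, and Lemma \ref{l:step} gives a $1$-tower.

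Suppose now that $m=0$. We show that we can continue to a $0$-tower. Let $I\subset\Z G$ be the augmentation ideal. The class of the cocycle $\gamma\mapsto\gamma-1$ in $H^1(\Lambda;I)$ is not persistent. So there are $r$ and $\nu\in I$ with $(\gamma-1)(1-\nu)=0$ for all $\gamma\in\phi^r(G)$. The coefficients of $1-\nu$ are thus constant on the cosets of $\phi^r(G)$, and they sum to $1$. Hence $\phi^r(G)$ is trivial. By \eqref{e:factor}, for any connected top $X$ the endomorphism $\psi$ of $\pi_1X$ induced by $g_X$ has a trivial power.

We have a $q$-tower with $q\le2$ and $2q<n$. By Lemma \ref{l:step}(ii), we may repeatedly replace $g_X\simeq\beta\alpha$ by $\alpha\beta$, for any factorization through a $q$-complex. We identify $X$ with such a complex.

Let $q=1$ and $\pi_1X\ne1$. Then $\psi$ is not injective. Its image is free of smaller rank, since finitely generated free groups are Hopfian. So $g_X$ factors through a graph of smaller rank, and by repeating this we reach a point.

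Let $q=2$, and let $r$ be minimal with $\psi^r$ trivial. If $r\ge1$, form $T$ by attaching $2$-cells to $X$ along finitely many generators of $\psi^{r-1}(\pi_1X)\subset\ker\psi$. Then $g_X$ extends to $\beta:T\to X$. With $\alpha$ the inclusion, $(\alpha\beta)^{r-1}$ is trivial on $\pi_1T$. By repeating this we reach a simply connected $2$-complex, that is, a wedge of $2$-spheres up to homotopy. Homotopy classes of maps between such wedges are integer matrices, and by Step 1 the matrix of $g_X$ is nilpotent. It factors through its image, which has smaller rank. So we again reach a point.

\emph{Step 4: conclusion.} We now have a $q$-tower with $q=m$, or with $q=2$ if $m=1$ and $c\ge3$. By cellular approximation, $g_X$ is homotopic to a map into the $q$-skeleton of $X$, and to a constant map if $q=0$. Append this skeleton, or this point, and take $f$ from Lemma \ref{l:tower}(ii). Both $\Inv f$ and $\pi(\Inv f)$ lie in finite unions of smooth images of $q$-simplices. So their Hausdorff dimension, and hence their covering dimension, is at most $q$. Part (i) gives the lower bound $m$, and shows that $\Inv f\ne\emptyset$.
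\end{proof}

\section{Proof of Theorem \ref{th:cont}}\label{s:pcont}

\begin{proof}
Let $S^1$ be $[-1,1]$ with its ends identified. Regard $S^1\times E$ as a bundle over $S^1\times\Lambda$, and put $F(\lambda,v)=(\lambda,f_{|\lambda|}(v))$. The homotopy $(\lambda,f_{(1-t)|\lambda|}(v))$ shows that $F\in\mathcal C(\mathrm{id}\times\eta,A)$. The map $\mathrm{id}\times\eta$ has the same degree as $\eta$, and is exceptional if $\eta$ is. Its kernel is $\{0\}\times K$, and the recursion for removable elements of $\{0\}\times G$ is the same as for $\eta$. So Theorem \ref{th:main} and Remark \ref{r:onto} apply to $F$.

Suppose that no component of $J$ meets both ends. As in \cite{CK}, we use Whyburn's lemma \cite[(9.3), p.~12]{Why}: $J$ is then a union of disjoint compact sets $J_0,J_1$ with $J\cap\{\lambda=i\}\subset J_i$. On the part of $\Inv F$ where $0\le\lambda\le1$, choose a continuous function $\mu$ with values in $[0,1]$ which equals $i$ on $J_i$ and on $\{\lambda=i\}$, for $i=0,1$. Put $\mu=\lambda$ on the rest of $\Inv F$. The map $(\mu,\pi):\Inv F\to S^1\times\Lambda$ is homotopic to the projection by linear interpolation, and it omits $(\frac12,\theta)$. This contradicts Remark \ref{r:onto}.
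\end{proof}

\section{Proof of Lemma \ref{l:iter}}\label{s:plemma}

\begin{proof}
If $\deg\eta\neq0$, a generator of $H^c(\Lambda;\Z_w)$ is persistent. Let $\deg\eta=0$. By Lemma \ref{l:hopf} we may assume that $\eta$ is exceptional, so that $d\ge1$. Since $\ker\phi^d\supset K$, we have $\deg\eta^d=0$. So we may also assume that $\eta^d$ is exceptional.

Let $\Xi$ and $\Xi'$ be sets of representatives of $\phi(G)\backslash G$ and $\phi^d(G)\backslash G$. Applying \eqref{e:rho} first to $\eta$ and then to $\eta^d$, we obtain
\[
(\eta^{d+1})^*\tau=\sum_{\xi\in\Xi}\sum_{\xi'\in\Xi'}[\phi(\xi')\xi]\ \in\ \Z_2[\phi^{d+1}(G)\backslash G].
\]
The coset of $\phi(\xi')\xi$ determines $\xi$, and it determines $\xi'$ exactly up to left multiplication by $\phi^{-1}(\phi^{d+1}(G))=K\phi^d(G)$. So each coset occurs
\[
[K\phi^d(G):\phi^d(G)]=[K:K\cap\phi^d(G)]
\]
times. We show that this number is even. On the $d$-dimensional space $H_1(\Lambda;\Z_2)$ we have $\ker\eta_*\cap\operatorname{im}\eta_*^d=0$. Thus the elements of $K\cap\phi^d(G)$ are null-homologous mod $2$, and so they lie in $K\cap\ker w$. This subgroup has index two in $K$. Hence $(\eta^{d+1})^*\tau=0$.
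\end{proof}

\appendix
\section{Proof of Lemma \ref{l:hopf}}

Since $[\gamma]=w(\gamma)[1]$ in $H^c(\Lambda;\Z G)$, formula \eqref{e:rho} gives
\begin{equation}\label{e:equiv}
[\rho\gamma]=w(\gamma)[\rho]\quad\text{in }H^c(\Lambda;\eta^*\Z G),\qquad\gamma\in G .
\end{equation}
Take $\eta$ smooth, with the base point as a regular value. The class $\tau$ is dual to the base point, so $\eta^*\tau$ is dual to its preimage. Thus $\rho$ has one term $\pm\gamma$ for each point of the preimage. Two terms lie in the same coset $\phi(G)\gamma$ exactly when $\bar\eta$ takes the same value at the two points. The coefficients of $[\rho]$ considered below are therefore, up to sign, the multiplicities of the Nielsen root classes. The sum of their absolute values is Hopf's absolute degree \cite{BS}.

Suppose that $w|_K\neq1$. Then $H^c(\Lambda;\eta^*\Z G)=\Z_2[\phi(G)\backslash G]$, and by \eqref{e:equiv} all coefficients of $[\rho]$ are equal. They vanish if the index of $\phi(G)$ is infinite, and otherwise they equal $\deg_2\bar\eta$. So $[\rho]\neq0$ exactly when $\eta$ is exceptional, and then $[\rho]=\sum_{\xi\in\Xi}[\xi]$.

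Suppose that $w|_K=1$. Then $w=w'\circ\phi$ for a character $w'$ of $\phi(G)$. The group $H^c(\Lambda;\eta^*\Z G)$ is free abelian on the classes $[\xi]$, $\xi\in\Xi$, and $[\gamma\xi]=w'(\gamma)[\xi]$ for $\gamma\in\phi(G)$. Take $1\in\Xi$, and let $e$ be the coefficient of $[1]$ in $[\rho]$. By \eqref{e:equiv}, the coefficient of $[\xi]$ is $w(\xi)e$, and $w'(\gamma)e=w(\gamma)e$ for $\gamma\in\phi(G)$. So if $[\rho]\neq0$, then $e\ne0$, $\Xi$ is finite and $w\circ\phi=w$. Formula \eqref{e:rho} with $L=\Z_w$ then gives $\deg\eta=\pm e\,\#\Xi\ne0$. Conversely, $\deg\eta\ne0$ implies $[\rho]\ne0$ by \eqref{e:rho}.

The last assertion of the lemma is the theorem of Hopf and, for surfaces, Kneser: a map of absolute degree zero between closed connected manifolds of the same dimension is homotopic to a non-surjective map. See \cite{Ep}. \qed

\end{document}
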